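\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vh}{\varphi}
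\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Optimal extension of Whitney jets for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact loss of regularity in the ultradifferentiable Whitney extension theorem for arbitrary logarithmically convex weights. If $N$ is a non-quasianalytic weight sequence and $S$ is its descendant, then every Whitney jet of Roumieu class $S$ on a closed subset of $\R^n$ has an extension of Roumieu class $N$. No moderate growth condition is needed, and there is no non-empty compact set for which $S$ can be replaced by an essentially larger weight sequence. We deduce a characterization of the extension property for all pairs of weight matrices, in the Roumieu and in the Beurling case. For weight functions this removes the concavity assumption from the known results and answers a question of Rainer.
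\end{abstract}

\maketitle

\section{Introduction}

By Whitney's theorem \cite{Whitney}, a jet $F=(F^\al)_\al$ on a closed set $E\subseteq\R^n$ is the jet $j^\infty_Ef$ of a smooth function as soon as its formal Taylor remainders $R^p_aF$ are small. We study the quantitative form of this theorem. Let $M$ and $N$ be \emph{weight sequences}, so that the quotients $\mu_k=M_k/M_{k-1}$ and $\nu_k=N_k/N_{k-1}$ increase to infinity. Let $\cB^{\{M\}}(E)$ consist of the jets which satisfy, for some $C,\rho>0$, all $p\in\N$, and all $a,b\in E$,
\begin{align*}
|F^\al(a)|&\le C\rho^pM_p &&\text{if } |\al|=p,\\
|(R^{p-1}_aF)^\al(b)|&\le C\rho^pM_p\frac{|b-a|^{p-|\al|}}{(p-|\al|)!} &&\text{if } |\al|<p.
\end{align*}
Let $\cB^{\{N\}}(\R^n)$ consist of the functions with $|\p^\al f|\le C\rho^{|\al|}N_{|\al|}$ for some $C,\rho>0$ and all $\al$. The problem is to decide when
\begin{equation}\label{problem}
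\cB^{\{M\}}(E)\subseteq j^\infty_E\cB^{\{N\}}(\R^n).
\end{equation}
It has analogues for Beurling classes, and for classes defined by weight functions or weight matrices.

For $E=\{0\}$ the answer is due to Petzsche \cite{Petzsche} if $M=N$, to Schmets and Valdivia \cite{SV} for two sequences, and to Bonet, Meise, and Taylor \cite{BMT92} for weight functions; see also \cite{Schindl,NRS}. Langenbruch \cite{Langenbruch} treated compact convex sets with non-empty interior. For arbitrary compact sets, the work of Bruna \cite{Bruna} and of Bonet, Braun, Meise, and Taylor \cite{BBMT} on extension within one class was followed by the results below, each of which restricts the weights. We refer to \cite{survey} for a survey.
\begin{enumerate}
\item Chaumat and Chollet \cite{CC} assume that $M_k/k!$ and $N_k/k!$ are log-convex and that $M$ has \emph{moderate growth}, $M_{j+k}\le C^{j+k}M_jM_k$. Then \eqref{problem} holds for all compact $E$ if and only if $\sum_{j\ge k}1/\nu_j=O(k/\mu_k)$.
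\item Rainer and Schindl \cite{RS16} attach to a non-quasianalytic $N$ its \emph{descendant} $S$, which up to normalization is given by
\[
\frac{S_{k-1}}{S_k}=\frac1{\nu_k}+\frac1k\sum_{j\ge k}\frac1{\nu_j}.
\]
Their main result \cite[Theorem 5.3]{RS16} requires that $N$ belongs to an \emph{admissible} weight matrix $\fN$. It extends jets of class $\cB^{\{S\}}$ to functions of class $\cB^{\{N'\}}$, where $N'\in\fN$ is in general larger than $N$. If $\fN=\{N\}$, admissibility forces moderate growth.
\item For weight functions $\om$ and $\eta$ the relevant condition is
\begin{equation}\label{strongpair}
\int_1^\infty\frac{\om(tu)}{u^2}\,du\le C\eta(t)+C,\qquad t>0.
\end{equation}
Rainer and Schindl \cite{RS19,RS20} proved that it characterizes the extendability of $\eta$-jets to $\om$-functions in the Roumieu case, provided that $\om$ is concave and $\eta(t)=o(t)$. In the Beurling case Rainer \cite{Beurling} needs in addition that \eqref{strongpair} holds with $u^{1+r}$ in place of $u^2$ for some $r<1$. He asks whether \eqref{strongpair} itself is enough.
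\end{enumerate}

We show that all these restrictions can be dropped. Our main result, Theorem~\ref{main}, says that
\[
\cB^{\{S\}}(E)\subseteq j^\infty_E\cB^{\{N\}}(\R^n)
\]
for \emph{every} non-quasianalytic weight sequence $N$ and every closed set $E$. The extension is linear on each Banach step, with constants that depend only on $n$. The result is sharp on each single compact set: if $E\ne\emptyset$ is compact and $M$, $N$ are any weight sequences, then
\[
\eqref{problem}\text{ holds}\quad\Longleftrightarrow\quad
\sum_k\frac1{\nu_k}<\infty\ \text{ and }\ \sup_{k\ge1}\Big(\frac{M_k}{S_k}\Big)^{1/k}<\infty .
\]
In particular, the Whitney problem has the same answer as the problem for a point. Theorem~\ref{characterization} gives this characterization for arbitrary weight matrices, in both the Roumieu and the Beurling case. It follows that \eqref{strongpair} is necessary and sufficient for all weight functions and both types of classes (Corollary~\ref{functions}), which answers Rainer's question. For $M=N$ we also obtain continuous linear extension operators on all closed sets, under exactly the conditions that Petzsche found for a point (Theorem~\ref{operators}).

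Several ingredients of the proof are known. Taylor polynomials whose degree grows near $E$ come from Dyn'kin \cite{Dynkin} and \cite{CC}. Our cut-off functions are of the kind used in \cite{Bruna,Petzsche,CC,RS16}. We write the extension as a telescoping series with shrinking cut-offs, as Paw{\l}ucki and Ple\'sniak \cite{PP} do with interpolation polynomials. The difference lies in the estimates. In \cite{CC,RS16} the derivatives of a cut-off function are bounded by $\ep^kN_k$ times a large factor. Products of cut-off functions produce powers of that factor, and moderate growth serves to absorb them. We keep instead the exact log-convex sequence of bounds, which is stable under products. For each degree of the Taylor polynomials we use a separate partition of unity adapted to that degree, and we compare with $N$ only at the very end.

The necessity proof uses a Poisson integral, in the tradition of \cite{Carleson,BMT92,Langenbruch}. That a single compact set suffices was shown by Abanin \cite{Abanin} for extension within the class of one weight function.

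\section{Weights}

\subsection{Weight sequences}
We write $\N=\{0,1,2,\dots\}$, and monotonicity is meant in the weak sense. A \emph{weight sequence} is a sequence $M_k=\mu_1\cdots\mu_k$, $M_0=1$, where $0<\mu_1\le\mu_2\le\cdots\to\infty$. The quotients of $N$ and $S$ are called $\nu_k$ and $\si_k$. We do not require $\mu_1\ge1$, so $(h^kM_k)$ is a weight sequence for each $h>0$. We write $M\preceq N$ if $M_k\le C^kN_k$ for some $C$ and all $k$.

A weight sequence $N$ is \emph{non-quasianalytic} if the tails
\[
\xi_k:=\sum_{j\ge k}\frac1{\nu_j},\qquad k\ge1,
\]
are finite. It is \emph{strongly non-quasianalytic} if $\xi_k\le Ck/\nu_k$ for some $C$ and all $k$; this is condition $(\ga_1)$ of \cite{Petzsche}.

\subsection{Associated functions}
Let $\Sigma_M(t)$ be the number of $j\ge1$ with $\mu_j\le t$. The following identities are classical, cf.\ \cite{Komatsu}:
\begin{gather}
\om_M(t):=\sup_{k\in\N}\log\frac{t^k}{M_k}=\sum_{j\ge1}\log^+\frac t{\mu_j}=\int_0^t\frac{\Sigma_M(u)}u\,du,\label{omega}\\
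M_k=\sup_{t>0}t^ke^{-\om_M(t)}.\label{recover}
\end{gather}
For $k\ge1$ the last supremum is attained at $t=\mu_k$.

For an increasing function $w:[0,\infty)\to[0,\infty]$ put
\[
\ka[w](t):=\int_1^\infty\frac{w(tu)}{u^2}\,du,
\]
and let $\ka_N:=\ka[\om_N]$. One computes
\begin{equation}\label{kappalog}
\ka[\log^+](t)=\log^+t+\min\{1,t\}=\int_0^t\frac{\min\{1,u\}}u\,du .
\end{equation}
With $\theta(t):=\sum_{j\ge1}\min\{1,t/\nu_j\}$ we thus obtain from \eqref{omega} that
\begin{equation}\label{kappatheta}
\ka_N(t)=\om_N(t)+\theta(t)=\int_0^t\frac{\theta(u)}u\,du .
\end{equation}
In particular, $N$ is non-quasianalytic if and only if $\ka_N(t)$ is finite for one, and then for every, $t>0$.

\subsection{The descendant}
Let $N$ be a non-quasianalytic weight sequence. Its \emph{descendant} is the sequence $S_k=\si_1\cdots\si_k$, where
\[
\tau_k:=\frac k{\nu_k}+\xi_k,\qquad \si_k:=\frac k{\tau_k}.
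\]
This is the definition of \cite[Section 4.1]{RS16}, which goes back to \cite{Petzsche}, except that we omit a constant factor in $\si_k$. With our normalization the descendant of $(h^kN_k)$ is $(h^kS_k)$.

\begin{lemma}\label{descendant}
Let $S$ be the descendant of $N$.
\begin{enumerate}
\item The sequence $\tau_k$ is decreasing, $S$ is a weight sequence, and $\si_k\le\nu_k$.
\item $\om_S(t/2)\le\ka_N(t)\le\om_S(e^2t)+1$ for all $t>0$.
\item $N\preceq S$ if and only if $N$ is strongly non-quasianalytic. In that case $\nu_k/\si_k$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\tau_k-\tau_{k+1}=(k+1)(1/\nu_k-1/\nu_{k+1})\ge0$ and $\tau_k\ge k/\nu_k$.

(2) We claim that $\theta(2\si_p)\ge p$ for $p\ge1$. If $2\si_p\ge\nu_p$, the first $p$ terms of $\theta(2\si_p)$ equal $1$. Otherwise, since $\tau_p\ge2/\nu_p$,
\[
\theta(2\si_p)\ge2\si_p\Big(\frac p{\nu_p}+\xi_{p+1}\Big)=2\si_p\Big(\tau_p-\frac1{\nu_p}\Big)\ge\si_p\tau_p=p .
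\]
Hence $\Sigma_S(u)\le\theta(2u)$, and the first inequality follows from \eqref{omega} and \eqref{kappatheta}.

Now let $p=\Sigma_S(t)$. Then $t<\si_{p+1}$, and so $\theta(t)\le p+\si_{p+1}\xi_{p+1}\le2p+1$. As $\om_N\le\om_S$ by (1), we get $\ka_N(t)\le\om_S(t)+2\Sigma_S(t)+1\le\om_S(e^2t)+1$.

(3) We have $\nu_j/\si_j=(j+\nu_j\xi_j)/j\ge1$. If $N$ is strongly non-quasianalytic, this is bounded, and $N\preceq S$. Conversely, let $N_k\le C^kS_k$ for all $k$. For $p<j\le2p$ we have $\nu_j\xi_j\ge\nu_p\xi_j\ge\nu_p\xi_p-p$, whence $\nu_j/\si_j\ge\nu_p\xi_p/(2p)$. Therefore $(\nu_p\xi_p/(2p))^p\le N_{2p}/S_{2p}\le C^{2p}$.
\end{proof}

\begin{lemma}\label{relation}
For weight sequences $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item $N$ is non-quasianalytic and its descendant $S$ satisfies $M\preceq S$.
\item There is $C\ge1$ such that $\ka_N(t)\le\om_M(Ct)+C$ for all $t>0$.
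\end{enumerate}
\end{lemma}

\begin{proof}
If $M_k\le C^kS_k$, then $\om_S(t)\le\om_M(Ct)$, and (2) follows from Lemma~\ref{descendant}(2). If (2) holds, then $\ka_N$ is finite and $\om_S(t/2)\le\om_M(Ct)+C$. By \eqref{recover}, $M_k\le e^C(2C)^kS_k$.
\end{proof}

We write $M\prec_\ka N$ if these conditions hold.

\begin{remark}
Schindl \cite{Schindl} identified the largest sequence, log-convex or not, which satisfies the condition of \cite{SV} for $E=\{0\}$. It is
\[
L_p=\min_{0\le j<p}(p/\xi_p)^{p-j}N_j .
\]
The equivalence of $L$ and $S$ is known under additional hypotheses on $N$, see \cite{Schindl,NRS}. In fact it always holds. Fix $p\ge1$ and put $b=p/\xi_p$ and $m_i=\min\{\nu_i,b\}$. Then $L_p=b\,m_1\cdots m_{p-1}$ and $m_p\le b\le p\,m_p$. For $i\le p$ we have $\si_i\le m_i$ and $m_i\xi_i\le(p-i)+p$, so that $m_i/\si_i=m_i/\nu_i+m_i\xi_i/i\le2p/i$. Hence $S_p\le L_p\le p(2e)^pS_p$.
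\end{remark}

\subsection{Weight matrices and weight functions}\label{matrices}
A \emph{weight matrix} is a non-empty family $\fM$ of weight sequences, any two of which are comparable in the pointwise order. The map $M\mapsto\sum_k2^{-k}\arctan M_k$ embeds $\fM$ as an ordered set into $\R$. So $\fM$ contains an increasing cofinal sequence and a decreasing coinitial sequence.

A \emph{weight function} is a continuous increasing function $\om:[0,\infty)\to[0,\infty)$ which vanishes on $[0,1]$, satisfies $\om(2t)=O(\om(t))$ and $\log t=o(\om(t))$ as $t\to\infty$, and for which $\vh(y)=\om(e^y)$ is convex. Let $\vh^*(s)=\sup_{y\ge0}(sy-\vh(y))$. The sequences $W^x_k=\exp(\vh^*(xk)/x)$, $x>0$, form the \emph{associated weight matrix} $\fW$. For each $x>0$ there is a constant $C_x$ with
\begin{equation}\label{omegaW}
\om_{W^x}\le\om/x\le2\om_{W^x}+C_x,
\end{equation}
cf.\ \cite[Lemma 5.7]{RS14}. Indeed, for $t\ge1$ we have $\om(t)/x=\sup_{s\ge0}(s\log t-\vh^*(xs)/x)$. Restricting $s$ to the integers gives $\om_{W^x}(t)$, and this lowers the supremum by at most $\log t$, because $\vh^*$ is increasing.

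\section{Spaces of functions and jets}

\subsection{Ultradifferentiable functions}
For a weight sequence $M$ and $\rho>0$ let $\cB^M_\rho(\R^n)$ be the Banach space of all $f\in C^\infty(\R^n,\R)$ with
\[
\|f\|^M_\rho:=\sup_{x\in\R^n,\,\al\in\N^n}\frac{|\p^\al f(x)|}{\rho^{|\al|}M_{|\al|}}<\infty .
\]
The \emph{Roumieu class} and the \emph{Beurling class} of a weight matrix $\fM$ are
\begin{equation}\label{classes}
\cB^{\{\fM\}}(\R^n):=\bigcup_{M\in\fM,\,\rho>0}\cB^M_\rho(\R^n),\qquad
\cB^{(\fM)}(\R^n):=\bigcap_{M\in\fM,\,\rho>0}\cB^M_\rho(\R^n),
\end{equation}
with the inductive and the projective limit topology, respectively. A statement about $\cB^{[\fM]}$ is to be read once with braces and once with parentheses. If $\fM=\{M\}$ we write $\cB^{[M]}$. For a weight function $\om$ we put $\cB^{[\om]}:=\cB^{[\fW]}$. By \cite[Section 5]{RS14}, these are the global versions of the classes of Braun, Meise, and Taylor \cite{BMT90}.

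\subsection{Whitney jets}
From now on $E\subseteq\R^n$ is closed and non-empty. A \emph{jet} on $E$ is a family $F=(F^\al)_{\al\in\N^n}$ of continuous real functions on $E$, and $j^\infty_Ef:=(\p^\al f|_E)_\al$. For $a,b\in E$ put
\[
T^p_aF(x):=\sum_{|\al|\le p}F^\al(a)\frac{(x-a)^\al}{\al!},\qquad
(R^p_aF)^\al(b):=F^\al(b)-\p^\al T^p_aF(b),
\]
and $T^{-1}_aF:=0$. For $p\in\N$ let $|F|_p\in[0,\infty]$ be the infimum of all $c\ge0$ such that, for all $a,b\in E$,
\[
|F^\al(a)|\le c\ \text{ if }|\al|=p,\qquad
|(R^{p-1}_aF)^\al(b)|\le c\,\frac{|b-a|^{p-|\al|}}{(p-|\al|)!}\ \text{ if }|\al|<p .
\]
The jets with
\[
\|F\|^M_\rho:=\sup_{p\in\N}\frac{|F|_p}{\rho^pM_p}<\infty
\]
form a Banach space $\cB^M_\rho(E)$. We define $\cB^{[\fM]}(E)$, $\cB^{[M]}(E)$, and $\cB^{[\om]}(E)$ as in \eqref{classes}. By Section~\ref{matrices}, $\cB^{(\fM)}(E)$ is a Fr\'echet space. For compact $E$ these are the usual spaces of ultradifferentiable Whitney jets, as in \cite{BBMT,RS16}. By Taylor's formula, $j^\infty_E$ maps $\cB^{[\fM]}(\R^n)$ into $\cB^{[\fM]}(E)$.

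\section{A partition of unity for each degree}

In this section and in Sections~\ref{prelim} and~\ref{ext}, the letter $C$ stands for constants $\ge1$ which depend only on $n$ and may change from line to line.

\subsection{Scales}

\begin{definition}[Scale]
A \emph{scale} consists of a decreasing positive sequence $(r_p)_{p\ge1}$ and of increasing positive sequences $(\nu_{p,j})_{j>p}$, $p\in\N$, such that for all $p\in\N$
\begin{equation}\label{scale}
\frac{p+1}{\nu_{p,p+1}}\le r_{p+1},\qquad
\sum_{j>p}\frac1{\nu_{p,j}}\le r_{p+1},\qquad
\nu_{p+1,j}\le2\nu_{p,j}\quad(j>p+1).
\end{equation}
The \emph{standard scale} of a non-quasianalytic weight sequence $N$ is $r_p=\tau_p$, $\nu_{p,j}=\nu_j$.
\end{definition}

Other scales will be used only in the proof of Theorem~\ref{operators}(1).

Fix a scale. For $p\in\N$ and $r\ge r_{p+1}$ put
\[
a_j(p,r):=\begin{cases}(p+1)/r&\text{if }1\le j\le p,\\ \nu_{p,j}&\text{if }j>p.\end{cases}
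\]
By \eqref{scale}, this sequence is increasing and $\sum_j1/a_j(p,r)\le2r$. For $k\in\N$ we define
\[
A_k(p,r):=\prod_{j=1}^ka_j(p,r),\qquad G_k(p,r):=\Big(\frac r{p+1}\Big)^pA_k(p,r),
\]
and
\[
D_{p,k}:=\begin{cases}(r_p/p)^{p-k}&\text{if }k<p,\\ \prod_{p<j\le k}\nu_{p,j}&\text{if }k\ge p.\end{cases}
\]
Note that $G_k(p,r)=(r/(p+1))^{p-k}$ for $k\le p$, and $G_k(p,r)=D_{p,k}$ for $k\ge p$.

\begin{lemma}\label{AG}
Let $p,j,k\in\N$ and $r,s\ge r_{p+1}$.
\begin{enumerate}
\item $A_j(p,r)A_k(p,r)\le A_{j+k}(p,r)$ and $A_j(p,r)G_k(p,r)\le G_{j+k}(p,r)$.
\item If $c\ge1$ and $s\le cr$, then $A_k(p,r)\le c^kA_k(p,s)$ and $G_k(p,s)\le c^pG_k(p,r)$.
\item If $k\le p$, then $r^{p-k}/(p-k)!\le e^{p+1}G_k(p,r)$.
\item If $p\ge1$, then $A_k(p,r_p)\le2^kA_k(p-1,r_p)$.
\item $G_k(p,r_{p+1})\le D_{p,k}$. If $p\ge1$, then also $G_k(p,r_p)\le D_{p,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $a_j(p,r)$ increases with $j$. Items (2) and (5) are read off from the definitions, and (3) follows from $(p+1)^m/m!\le e^{p+1}$. For (4) we check that $a_j(p,r_p)\le2a_j(p-1,r_p)$. If $j<p$, this is $p+1\le2p$. If $j=p$, it follows from $p+1\le2p$ and $p/r_p\le\nu_{p-1,p}$. If $j>p$, it is the last condition in \eqref{scale}.
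\end{proof}

\subsection{The partition of unity}
We write $d(x,Z)$ for the Euclidean distance of $x$ to a set $Z$, $d(x):=d(x,E)$, and $B(x,r)$ for open balls.

\begin{lemma}\label{cutoff}
Let $\emptyset\ne Z\subseteq\R^n$, $p\in\N$, and $r\ge r_{p+1}$. There is $\chi\in C^\infty(\R^n)$ with $0\le\chi\le1$ which equals $1$ on $\{d(\cdot,Z)\le r/12\}$, has support in $\{d(\cdot,Z)\le r/4\}$, and satisfies
\[
|\p^\al\chi|\le(48n)^{|\al|}A_{|\al|}(p,r),\qquad\al\in\N^n .
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.3.5]{Hormander}: if $l_1\ge l_2\ge\cdots>0$ and $l=\sum_jl_j<\infty$, then the infinite convolution $u$ of the functions $l_j^{-1}\mathbf 1_{(0,l_j)}$ is a smooth probability density with support in $[0,l]$ and $\int|u^{(k)}|\le2^k/(l_1\cdots l_k)$.

Take $l_j=1/(24n\,a_j(p,r))$, so that $l\le r/(12n)$. Then $\phi(x)=u(x_1)\cdots u(x_n)$ has support in $\{|x|\le r/12\}$, and $\int|\p^\al\phi|\le(48n)^{|\al|}A_{|\al|}(p,r)$ by Lemma~\ref{AG}(1). Let $\chi$ be the convolution of $\phi$ with the indicator function of $\{d(\cdot,Z)\le r/6\}$.
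\end{proof}

The following partition of unity lives on all of $\R^n$. Far from $E$ it is of Whitney type, but its mesh stops decreasing at the size $r_{p+1}$.

\begin{proposition}[Partition of unity]\label{partition}
Let $p\in\N$ and $\de(x):=d(x)+r_{p+1}$. There are points $x_i\in\R^n$ and functions $\vh_i\in C^\infty(\R^n)$, $i\ge1$, with the following properties.
\begin{enumerate}
\item The closed balls $K_i$ with center $x_i$ and radius $\de(x_i)/2$ form a locally finite family, and no point lies in more than $18^n$ of them.
\item If $x\in K_i$, then $\frac23\de(x)\le\de(x_i)\le2\de(x)$.
\item $\supp\vh_i\subseteq K_i$ and $\sum_i\vh_i=1$ on $\R^n$.
\item $|\p^\al\vh_i(x)|\le C^{|\al|}A_{|\al|}(p,\de(x))$ for all $x\in\R^n$ and $\al\in\N^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a maximal family of points $x_i$ such that the balls $B(x_i,\de_i/10)$ are pairwise disjoint, where $\de_i:=\de(x_i)$. Since $\de$ is $1$-Lipschitz, (2) holds.

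If $x\in K_i$, then $B(x_i,\de_i/10)$ has radius at least $\de(x)/15$ and lies in $B(x,6\de(x)/5)$. Comparing volumes gives the bound $18^n$. Moreover, $|x-x_i|\le\de(x)$ for $x\in K_i$, and the points $x_i$ have mutual distances at least $r_{p+1}/5$. So the family is locally finite, and (1) is proved.

By maximality, for each $x\in\R^n$ there is an $i$ with
\[
|x-x_i|<\frac{\de(x)+\de_i}{10}\le\frac{2\de_i+|x-x_i|}{10}.
\]
Thus the balls $B(x_i,\de_i/4)$ cover $\R^n$. Let $\psi_i$ be given by Lemma~\ref{cutoff} for $Z=B(x_i,\de_i/4)$ and $r=\de_i$, and put $\vh_i:=\psi_i\prod_{j<i}(1-\psi_j)$. Then $\supp\psi_i\subseteq K_i$, and (3) follows from $\sum_{i\le m}\vh_i=1-\prod_{i\le m}(1-\psi_i)$.

Fix $x\in K_i$. If $x\notin K_j$, then $\psi_j$ vanishes near $x$. If $x\in K_j$, then the derivatives of order $k$ of $\psi_j$ and of $1-\psi_j$ at $x$ are bounded by $(72n)^kA_k(p,\de(x))$, by (2) and Lemma~\ref{AG}(2). So near $x$ the function $\vh_i$ is a product of at most $18^n$ factors with these bounds. The Leibniz rule and Lemma~\ref{AG}(1) give (4) with $C=18^n\cdot72n$.
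\end{proof}

\section{The extension theorem}

\subsection{Preliminaries}\label{prelim}
Fix a scale, and for each $x\in\R^n$ fix $\hat x\in E$ with $|x-\hat x|=d(x)$. In an expression like $\p^\al T^p_{\hat x}F(x)$ the base point $\hat x$ is kept fixed while differentiating. Let $F$ be a jet on $E$ with $|F|_p<\infty$ for all $p$. We start with a standard estimate.

\begin{lemma}\label{Taylor}
For $a,b\in E$, $x\in\R^n$, and $|\be|<p$,
\[
|\p^\be(T^{p-1}_bF-T^{p-1}_aF)(x)|\le|F|_p\frac{(n|x-b|+|b-a|)^{p-|\be|}}{(p-|\be|)!}.
\]
\end{lemma}

\begin{proof}
Let $m=p-|\be|$. Expanding the polynomial at $b$, we see that the left-hand side is
\[
\Big|\sum_{|\ga|<m}\frac{(x-b)^\ga}{\ga!}(R^{p-1}_aF)^{\be+\ga}(b)\Big|
\le|F|_p\sum_{l<m}\frac{(n|x-b|)^l}{l!}\,\frac{|b-a|^{m-l}}{(m-l)!}.
\]
Now apply the binomial theorem.
\end{proof}

For $p\in\N$ take the points $x_i$ and the functions $\vh_i$ that Proposition~\ref{partition} provides for this $p$, and define
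\[
u_p:=\sum_i\vh_i\,T^{p-1}_{\hat x_i}F .
\]
Then $u_p\in C^\infty(\R^n)$ depends linearly on $F$, and $u_0=0$. The function $u_p$ does not extend $F$, but it approximates $F$ to order $p$.

\begin{lemma}\label{approx}
For all $p\in\N$, $x\in\R^n$, and $\al\in\N^n$,
\[
|\p^\al(u_p-T^{p-1}_{\hat x}F)(x)|\le C^{p+|\al|+1}|F|_p\,G_{|\al|}(p,d(x)+r_{p+1}).
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $\de=d(x)+r_{p+1}$. We have $u_p-T^{p-1}_{\hat x}F=\sum_i\vh_iP_i$, where $P_i:=T^{p-1}_{\hat x_i}F-T^{p-1}_{\hat x}F$. If $x\in K_i$, then Proposition~\ref{partition}(2) gives
\[
|x-\hat x_i|\le|x-x_i|+d(x_i)\le3\de,\qquad|\hat x_i-\hat x|\le4\de .
\]
By Lemma~\ref{Taylor} and Lemma~\ref{AG}(3),
\[
|\p^\be P_i(x)|\le(7n)^pe^{p+1}|F|_p\,G_{|\be|}(p,\de)
\]
for $|\be|<p$. For $|\be|\ge p$ the left-hand side vanishes. By the Leibniz rule, Proposition~\ref{partition}(4), and Lemma~\ref{AG}(1),
\[
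|\p^\al(\vh_iP_i)(x)|\le(7n)^pe^{p+1}(1+C)^{|\al|}|F|_p\,G_{|\al|}(p,\de).
\]
At most $18^n$ indices $i$ contribute.
\end{proof}

\subsection{The extension theorem}\label{ext}

\begin{proposition}\label{series}
There is a constant $C_0=C_0(n)\ge1$ with the following property. Given a scale and a closed set $E$, let $X$ be the space of all jets $F$ on $E$ such that
\[
\Xi_k(F):=\sum_{p\ge0}C_0^p\,|F|_p\,D_{p,k}<\infty\qquad\text{for all }k\in\N .
\]
Then there is a linear map $\cE:X\to C^\infty(\R^n)$ with $j^\infty_E\cE F=F$ and
\begin{equation}\label{mainestimate}
|\p^\al\cE F(x)|\le C_0^{|\al|+1}\,\Xi_{|\al|}(F),\qquad x\in\R^n,\ \al\in\N^n .
\end{equation}
\end{proposition}

\begin{proof}
For $p\ge1$ let $\chi_p$ be given by Lemma~\ref{cutoff} for $Z=E$, this $p$, and $r=r_p$. By Lemma~\ref{AG}(4) we have the two bounds
\begin{equation}\label{chi}
|\p^\be\chi_p|\le C^{|\be|}A_{|\be|}(p,r_p),\qquad|\p^\be\chi_p|\le C^{|\be|}A_{|\be|}(p-1,r_p).
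\end{equation}
We define
\[
\cE F:=\sum_{p\ge1}f_p,\qquad f_p:=\chi_p\,(u_p-u_{p-1}).
\]

\emph{Estimation of $f_p$.}
Let $x\in\supp\chi_p$ and $a=\hat x$. Then $d(x)\le r_p$. Write $u_p-u_{p-1}=v_1+v_2-v_3$ with
\[
v_1:=u_p-T^{p-1}_aF,\qquad v_2:=T^{p-1}_aF-T^{p-2}_aF,\qquad v_3:=u_{p-1}-T^{p-2}_aF .
\]
Both $d(x)+r_{p+1}$ and $d(x)+r_p$ are at most $2r_p$. So Lemma~\ref{approx} and Lemma~\ref{AG}(2) yield
\begin{align*}
|\p^\be v_1(x)|&\le C^{p+|\be|+1}|F|_p\,G_{|\be|}(p,r_p),\\
|\p^\be v_3(x)|&\le C^{p+|\be|+1}|F|_{p-1}\,G_{|\be|}(p-1,r_p).
\end{align*}
Next, $v_2(y)=\sum_{|\ga|=p-1}F^\ga(a)(y-a)^\ga/\ga!$. Its derivatives of order at least $p$ vanish. For $|\be|\le p-1$ we get from Lemma~\ref{AG}(3) that
\[
|\p^\be v_2(x)|\le|F|_{p-1}\frac{(nr_p)^{p-1-|\be|}}{(p-1-|\be|)!}\le(en)^p|F|_{p-1}\,G_{|\be|}(p-1,r_p).
\]
We apply the Leibniz rule and Lemma~\ref{AG}(1), using the first bound in \eqref{chi} for $\chi_pv_1$ and the second for $\chi_p(v_2-v_3)$. With $k=|\al|$ and Lemma~\ref{AG}(5) this gives
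\begin{equation}\label{fp}
\begin{split}
|\p^\al f_p(x)|&\le C^{p+k+1}\big(|F|_p\,G_k(p,r_p)+|F|_{p-1}\,G_k(p-1,r_p)\big)\\
&\le C^{p+k+1}\big(|F|_p\,D_{p,k}+|F|_{p-1}\,D_{p-1,k}\big).
\end{split}
\end{equation}
Outside $\supp\chi_p$ this estimate is trivial. Fix $C$ so that both \eqref{fp} and Lemma~\ref{approx} hold, and put $C_0:=2C^2$. If $F\in X$, then $\sum_p\p^\al f_p$ converges uniformly on $\R^n$ for each $\al$. Hence $\cE F$ is smooth and satisfies \eqref{mainestimate}.

\emph{The jet of $\cE F$.}
Let $a\in E$, so that $\hat a=a$, and let $p>k=|\al|$. Near $a$ we have $\chi_1=\dots=\chi_p=1$ and thus $f_1+\dots+f_p=u_p$. Moreover, $\p^\al T^{p-1}_aF(a)=F^\al(a)$. By Lemma~\ref{approx} and Lemma~\ref{AG}(5),
\[
|\p^\al(f_1+\dots+f_p)(a)-F^\al(a)|\le C^{p+k+1}|F|_p\,D_{p,k}.
\]
The right-hand side tends to $0$ as $p\to\infty$, since $\Xi_k(F)<\infty$. So $\p^\al\cE F(a)=F^\al(a)$.
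\end{proof}

\begin{theorem}[Extension theorem]\label{main}
There is a constant $K=K(n)$ with the following property. Let $N$ be a non-quasianalytic weight sequence with descendant $S$, let $E\subseteq\R^n$ be closed and non-empty, and let $\rho>0$. Then there is a linear map
\[
\cE:\cB^S_\rho(E)\to\cB^N_{K\rho}(\R^n)
\]
of norm at most $K$ such that $j^\infty_E\cE F=F$. In particular, $\cB^{\{S\}}(E)\subseteq j^\infty_E\cB^{\{N\}}(\R^n)$.
\end{theorem}

\begin{proof}
The standard scale of $N$ satisfies
\begin{equation}\label{SD}
S_pD_{p,k}\le N_k,\qquad p,k\in\N .
\end{equation}
Indeed, by Lemma~\ref{descendant}(1), the left-hand side is $S_p\si_p^{k-p}\le S_k\le N_k$ if $k<p$, and it is $S_pN_k/N_p\le N_k$ if $k\ge p$.

Put $h:=2C_0\rho$ and apply Proposition~\ref{series} to the standard scale of $(h^kN_k)$. For this scale \eqref{SD} reads $h^pS_pD_{p,k}\le h^kN_k$. Hence, for $F\in\cB^S_\rho(E)$,
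\[
\Xi_k(F)\le\|F\|^S_\rho\,h^kN_k\sum_{p\ge0}\Big(\frac{C_0\rho}h\Big)^p=2\|F\|^S_\rho\,h^kN_k .
\]
By \eqref{mainestimate}, the theorem holds with $K=2C_0^2$.
\end{proof}

\subsection{The Beurling case}
As in \cite{BBMT,CC,Beurling}, we reduce to the Roumieu case by constructing an auxiliary weight from the given jet. The obstacle in \cite{Beurling} is that the auxiliary weights must again satisfy the hypotheses of the Roumieu theorem. Here only non-quasianalyticity has to be preserved.

\begin{proposition}\label{Beurlingcase}
Let $\fN$ be a weight matrix consisting of non-quasianalytic sequences. Let $F$ be a jet on $E$ which belongs to $\cB^{(S)}(E)$ for the descendant $S$ of each $N\in\fN$. Then $F$ has an extension in $\cB^{(\fN)}(\R^n)$.
\end{proposition}

\begin{proof}
Let $N^1\ge N^2\ge\cdots$ be coinitial in $\fN$, and put $P^j_k:=j^{-k}N^j_k$. Let $S^j$ be the descendant of $P^j$, with quotients $\si^j_k$. The functions $\om_j:=\om_{P^j}$ increase with $j$. By assumption there are integers $1\le p_1<p_2<\cdots$ such that $|F|_p\le S^j_p$ for $p\ge p_j$. For $p_j\le p<p_{j+1}$ put $t_p:=e^{-2}\si^j_p$.

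Since $\ka[\om_j]$ is finite, dominated convergence provides constants $c_j\ge\om_j(1)$ with
\[
\ka[(\om_j-c_j)^+](t_p)\le2^{-j}\qquad\text{for }p_1\le p<p_j .
\]
The function $w:=\sup_j(\om_j-c_j)^+$ is increasing and vanishes on $[0,1]$. For each $j$ we have $w\le\om_j+\sum_{i>j}(\om_i-c_i)^+$. So Lemma~\ref{descendant}(2) gives
\begin{equation}\label{kappaw}
\ka[w](t_p)\le\ka_{P^j}(t_p)+1\le\om_{S^j}(\si^j_p)+2,\qquad p_j\le p<p_{j+1}.
\end{equation}
In particular, $w$ is finite everywhere.

Define $\tilde N_k:=\sup_{t>0}t^ke^{-w(t)}$. By \eqref{recover},
\[
\tilde N_k\le e^{c_j}j^{-k}N^j_k\qquad\text{for all }j\text{ and }k .
\]
The sequence $\tilde N$ is log-convex, $\tilde N_0=1$, and $\tilde N_k^{1/k}\to\infty$ because $w$ is finite. Thus $\tilde N$ is a weight sequence, and $\cB^{\{\tilde N\}}(\R^n)\subseteq\cB^{(\fN)}(\R^n)$. Since $\om_{\tilde N}\le w$, it is non-quasianalytic by \eqref{kappaw}.

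Let $\tilde S$ be the descendant of $\tilde N$. By Lemma~\ref{descendant}(2), $\om_{\tilde S}(t/2)\le\ka[w](t)$. For $p_j\le p<p_{j+1}$ we conclude from \eqref{recover} and \eqref{kappaw} that
\[
\tilde S_p\ge\Big(\frac{t_p}2\Big)^pe^{-\ka[w](t_p)}
\ge\frac{(\si^j_p)^pe^{-\om_{S^j}(\si^j_p)}}{e^2(2e^2)^p}
=\frac{S^j_p}{e^2(2e^2)^p}\ge\frac{|F|_p}{e^2(2e^2)^p}.
\]
Hence $F\in\cB^{\{\tilde S\}}(E)$, and Theorem~\ref{main} gives an extension in $\cB^{\{\tilde N\}}(\R^n)$.
\end{proof}

\subsection{Characterization of the extension property}
For the converse we test the extension property on real exponentials.

\begin{lemma}\label{exponential}
Let $N$ be a weight sequence and $c,\la>0$. Suppose that $g\in C^\infty(\R)$ satisfies $|g^{(k)}|\le N_k$ and $g^{(k)}(0)=c\la^k$ for all $k\in\N$. Then
\[
\ka_N\Big(\frac\la{2e}\Big)\le\log\frac4c .
\]
\end{lemma}

\begin{proof}
For $\re z>0$ consider the holomorphic functions
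\[
I_k(z):=\int_0^\infty g^{(k)}(s)e^{-zs}\,ds,\qquad\Psi_k(z):=(z-\la)I_k(z)-c\la^k .
\]
Integration by parts gives $I_{k+1}=zI_k-c\la^k$, and therefore $\Psi_{k+1}=z\Psi_k$. If $\re z\ge\la/2$, then $|z-\la|\le|z|$ and $1\le2|z|/\la$. As $c\la^k\le N_k$, we find
\[
|z|^k|\Psi_0(z)|=|\Psi_k(z)|\le N_k\Big(\frac{|z-\la|}{\re z}+1\Big)\le\frac{4|z|}\la N_k
\]
for all $k$. So $\Phi(z):=\la\Psi_0(z)/(4z)$ satisfies $|\Phi(z)|\le e^{-\om_N(|z|)}\le1$ for $\re z\ge\la/2$, and $|\Phi(\la)|=c/4$.

The logarithm of the modulus of a bounded holomorphic function in a half-plane is majorized by the Poisson integral of its boundary values. With $t=\la/2$ this gives
\[
\log\frac c4\le\frac1\pi\int_{-\infty}^\infty\frac{t\log|\Phi(t+iy)|}{t^2+y^2}\,dy
\le-\frac2\pi\int_0^\infty\frac{\om_N(tu)}{1+u^2}\,du=-\sum_{j\ge1}\Pi\Big(\frac t{\nu_j}\Big),
\]
where
\[
\Pi(s):=\frac2\pi\int_0^\infty\frac{\log^+(su)}{1+u^2}\,du .
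\]
Since $\ka_N(t/e)=\sum_j\ka[\log^+](t/(e\nu_j))$, it remains to show that $\Pi(es)\ge\ka[\log^+](s)$ for $s>0$.

From $\int_0^\infty(1+u^2)^{-1}\log u\,du=0$ we get $\Pi(es)\ge1+\log s$. By \eqref{kappalog}, this settles the case $s\ge1$. Furthermore, $\Pi(0)=0$ and $\Pi'(s)=2\arctan(s)/(\pi s)$ is decreasing. So $\Pi(es)\ge s\,\Pi(e)\ge s$ for $s\le1$.
\end{proof}

\begin{theorem}[Characterization of the extension property]\label{characterization}
Let $\fM$ and $\fN$ be weight matrices and $n\ge1$. The following are equivalent:
\begin{enumerate}
\item $\cB^{[\fM]}(E)\subseteq j^\infty_E\cB^{[\fN]}(\R^n)$ for every non-empty closed set $E\subseteq\R^n$.
\item $\cB^{[\fM]}(E)\subseteq j^\infty_E\cB^{[\fN]}(\R^n)$ for some non-empty compact set $E\subseteq\R^n$.
\item In the Roumieu case: for each $M\in\fM$ there is $N\in\fN$ with $M\prec_\ka N$.\\
In the Beurling case: for each $N\in\fN$ there is $M\in\fM$ with $M\prec_\ka N$.
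\end{enumerate}
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) follows from Theorem~\ref{main} and Proposition~\ref{Beurlingcase}, because $M\preceq S$ implies $\cB^{[M]}(E)\subseteq\cB^{[S]}(E)$. The implication (1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3) In the Roumieu case fix $M\in\fM$, let $Y:=\cB^M_1(E)$, and let $N^1\le N^2\le\cdots$ be cofinal in $\fN$. In the Beurling case fix $N\in\fN$, let $Y:=\cB^{(\fM)}(E)$, and put $N^m:=N$ for all $m$.

Let $Y_m$ be the set of all $F\in Y$ which have an extension $f$ with $\|f\|^{N^m}_m\le m$. This set is absolutely convex, and it is closed in $Y$ by the Arzel\`a--Ascoli theorem. By (2), the Fr\'echet space $Y$ is the union of the $Y_m$. By Baire's theorem, some $Y_m$ is a neighborhood of $0$. We thus find $N\in\fN$ in the Roumieu case, respectively $M\in\fM$ in the Beurling case, and $H\ge1$ such that each $F\in Y$ has an extension $f$ with
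\begin{equation}\label{Baire}
\|f\|^N_H\le H\|F\|^M_{1/H}.
\end{equation}

Since $E$ is compact, we may translate it so that $0\in E\subseteq\{x_1\le0\}$. For $\la>0$ let $F_\la$ be the jet of $e^{\la x_1}$ on $E$. Taylor's formula in the variable $x_1\le0$ shows that $|F_\la|_p\le\la^p$. Hence $F_\la\in Y$ and $\|F_\la\|^M_{1/H}\le e^{\om_M(H\la)}$. Let $f$ be an extension of $F_\la$ satisfying \eqref{Baire}, and put
\[
c:=H^{-1}e^{-\om_M(H\la)},\qquad g(s):=c\,f(s/H,0,\dots,0).
\]
Then $|g^{(k)}|\le N_k$ and $g^{(k)}(0)=c(\la/H)^k$. By Lemma~\ref{exponential},
\[
\ka_N\Big(\frac\la{2eH}\Big)\le\om_M(H\la)+\log(4H)\qquad\text{for all }\la>0 .
\]
So $M\prec_\ka N$, by Lemma~\ref{relation}.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{functions}
Let $\om$ and $\eta$ be weight functions. The following are equivalent:
\begin{enumerate}
\item $\cB^{[\eta]}(E)\subseteq j^\infty_E\cB^{[\om]}(\R^n)$ for every non-empty closed set $E\subseteq\R^n$.
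\item $\cB^{[\eta]}(E)\subseteq j^\infty_E\cB^{[\om]}(\R^n)$ for some non-empty compact set $E\subseteq\R^n$.
\item There is $C>0$ such that $\ka[\om]\le C\eta+C$, that is, \eqref{strongpair} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\{W^x\}$ and $\{V^y\}$ be the matrices associated with $\om$ and $\eta$. Suppose that $V^y\prec_\ka W^x$ for one pair $(x,y)$. By \eqref{omegaW} and Lemma~\ref{relation},
\[
\ka[\om](t)\le2x\,\ka_{W^x}(t)+O(1)\le\frac{2x}y\,\eta(Ht)+O(1)
\]
for some $H\ge1$. Since $\eta(2t)=O(\eta(t))$, we obtain (3). Conversely, (3) and \eqref{omegaW} imply
\[
\ka_{W^x}\le\frac{\ka[\om]}x\le\frac{2Cy}x\,\om_{V^y}+O(1).
\]
So $V^y\prec_\ka W^x$ whenever $x\ge2Cy$. Thus (3) is equivalent to either form of condition (3) in Theorem~\ref{characterization}.
\end{proof}

The question in \cite{Beurling} is posed for local classes on closed sets. It reduces to the compact case by a partition of unity, as explained there, so Corollary~\ref{functions} answers it affirmatively.

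\begin{corollary}[Extension within one class]
Let $N$ be a weight sequence and let $E\subseteq\R^n$ be compact and non-empty. Then $j^\infty_E:\cB^{[N]}(\R^n)\to\cB^{[N]}(E)$ is surjective if and only if $N$ is strongly non-quasianalytic.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{characterization} with Lemma~\ref{descendant}(3).
\end{proof}

Petzsche \cite{Petzsche} showed that for $E=\{0\}\subseteq\R$ this surjection always has a continuous linear right inverse in the Beurling case. In the Roumieu case it has one if and only if
\begin{equation}\label{beta2}
\forall\ep>0\ \exists\ell\in\N_{\ge2}:\quad
\limsup_{m\to\infty}\Big(\frac{N_{\ell m}}{N_m}\Big)^{\frac1{(\ell-1)m}}\frac1{\nu_{\ell m}}\le\ep .
\end{equation}
The same conditions suffice for all closed sets. Part (1) below is known under moderate growth, see \cite[Section 9]{survey}.

\begin{theorem}[Extension operators]\label{operators}
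Let $N$ be a strongly non-quasianalytic weight sequence and let $E\subseteq\R^n$ be closed and non-empty.
\begin{enumerate}
\item The map $j^\infty_E:\cB^{(N)}(\R^n)\to\cB^{(N)}(E)$ has a continuous linear right inverse.
\item If \eqref{beta2} holds, then $j^\infty_E:\cB^{\{N\}}(\R^n)\to\cB^{\{N\}}(E)$ has a continuous linear right inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{descendant}, the descendant of $N$ defines the same spaces and is again strongly non-quasianalytic. So we may assume that $\nu_k/k$ is increasing.

Let $b\ge1$ satisfy $\xi_k\le bk/\nu_k$ for all $k$. Then $\xi_{k+1}\le(1-1/(bk))\xi_k$. With $\ep:=1/(2b)$ it follows that $\xi_j\le(k/j)^{2\ep}\xi_k$ for $j\ge k$. Consequently, for some $b'\ge1$,
\[
\sum_{j\ge k}\Big(\frac jk\Big)^\ep\frac1{\nu_j}\le\sum_{m\ge0}2^{(m+1)\ep}\xi_{2^mk}\le\xi_k\sum_{m\ge0}2^{(1-m)\ep}\le\frac{b'k}{\nu_k}.
\]
Therefore
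\[
r_p:=\frac{b'p}{\nu_p},\qquad\nu_{p,j}:=\Big(\frac{p+1}j\Big)^\ep\nu_j
\]
is a scale. Let $\cE$ be the corresponding map from Proposition~\ref{series}.

Let $0<h<1$. For $k<p$ we have $D_{p,k}\le(b')^pN_k/N_p$. For $k\ge p$ the inequality $y^m/m!\le e^y$, with $y=(p+1)h^{-1/\ep}$ and $m=k-p$, gives
\[
D_{p,k}\le\Big(\frac{(p+1)^{k-p}}{(k-p)!}\Big)^\ep\frac{N_k}{N_p}\le h^{k-p}\exp\big((p+1)h^{-1/\ep}\big)\frac{N_k}{N_p}.
\]
So there is $H=H(h,N)\ge1$ with $D_{p,k}\le H^{p+1}h^kN_k/N_p$ for all $p$ and $k$. With $\rho:=1/(2C_0H)$ we get $\Xi_k(F)\le2Hh^kN_k\|F\|^N_\rho$. By \eqref{mainestimate},
\[
\|\cE F\|^N_{C_0h}\le2C_0H\|F\|^N_\rho,\qquad F\in\cB^{(N)}(E).
\]
As $\cE$ does not depend on $h$, this proves (1).

(2) Now let $\cE$ belong to the standard scale of $N$. By Lemma~\ref{descendant}(3), $\nu_k\le b\si_k$ for some $b\ge1$ and all $k$. For $k<p$ put $q(k,p):=\prod_{k<j\le p}(\nu_j/\nu_p)\le1$, so that $D_{p,k}\le b^pq(k,p)N_k/N_p$.

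Let $0<h<1$. By \eqref{beta2}, there are $\ell\ge2$ and $m_0\ge1$ with $q(m,\ell m)\le h^{4(\ell-1)m}$ for $m\ge m_0$. Put $H:=h^{-\ell m_0}$. Given $k<p$, let $m:=\lfloor p/\ell\rfloor$. If $m\ge\max\{k,m_0\}$, then $q(k,p)\le q(m,\ell m)\le h^p$, because $4(\ell-1)m\ge\ell(m+1)>p$. Otherwise $p<\ell m_0(k+1)$, and so $q(k,p)\le1\le h^pH^{k+1}$. Hence
\[
D_{p,k}\le(bh)^pH^{k+1}\frac{N_k}{N_p}
\]
for $k<p$. The same bound holds for $k\ge p$, since $hH\ge1$.

Given $\rho>0$, choose $h$ with $C_0bh\rho\le1/2$. Then $\Xi_k(F)\le2H^{k+1}N_k\|F\|^N_\rho$. By \eqref{mainestimate}, $\cE$ maps $\cB^N_\rho(E)$ continuously into $\cB^N_{C_0H}(\R^n)$. So it is continuous on the inductive limit.
\end{proof}

\subsection{Two examples}

\begin{example}
Suppose that $\nu_{2k}/\nu_k\to\infty$, which excludes moderate growth by \cite[Lemma 2.2]{RS16}. For large $k$ we have $\xi_k\le\sum_{m\ge0}2^mk/\nu_{2^mk}\le2k/\nu_k$. Moreover, $q(m,4m)\le(\nu_{2m}/\nu_{4m})^m$ in the notation of the last proof, so \eqref{beta2} holds with $\ell=4$. By Theorem~\ref{operators}, every closed set has continuous linear extension operators in $\cB^{\{N\}}$ and in $\cB^{(N)}$.

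This applies to $N_k=\exp(ck^r)$ for all $c>0$ and $r>1$. For fixed $r$ these sequences form the weight matrix studied in \cite[Section 5.5]{RS16}. The results of \cite{BBMT,RS16} provide extensions within the union of the classes over all $c>0$. We see that $c$ need not be increased.
\end{example}

\begin{example}
Concavity cannot be arranged by enlarging the weight function; this phenomenon is known, cf.\ \cite{Franken}. For a simple instance let $s_m=\exp(m^3)$ and
\[
w(t):=\sum_{m\ge1}\frac{s_m}{m^2}\log\Big(1+\frac{t^2}{s_m^2}\Big),\qquad\om:=(w-w(1))^+ .
\]
The function $w$ is convex in $\log t$, and we have $w(2t)\le4w(t)$, $\log t=o(w(t))$, and $\int_0^\infty w(t)t^{-2}\,dt=\pi\sum_mm^{-2}$. So $\om$ is a weight function with $\ka[\om]$ finite.

Any concave majorant $v$ of $w$ satisfies $v(t)\ge t\,m^{-2}\log2$ on $[0,s_m]$. Thus $\int_1^\infty v(t)t^{-2}\,dt\ge m\log2$ for every $m$, and the integral diverges. Hence there is no concave non-quasianalytic weight $\tilde\om$ with $\om=O(\tilde\om)$ to which the theorems of \cite{RS20,Beurling} could be applied. By Corollary~\ref{functions}, the jets of class $\cB^{[\eta]}$ on every closed set extend to $\cB^{[\om]}(\R^n)$ for the weight function $\eta=(\ka[\om]-\ka[\om](1))^+$, and this $\eta$ is optimal.
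\end{example}

\end{document}
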